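# A short proof of the critical heavy-traffic limits for shortest-of-$d$ routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalimulina recently found the stationary and diffusion limits of the supermarket model with $N$ servers, a fixed number $d$ of choices, load $1-1/N$ and rapidly switching service rates. We give a much shorter proof of both theorems in full generality. It rests on two generator computations: an energy inequality for the summed tails of the empirical measure, and an exact formula for the drift of a corrected mean. The proof also gives a rate of state-space collapse in stationarity, and collapse uniformly in time after the initial layer.

## 1. Introduction

### 1.1 Model and statements

Fix an integer $d\ge2$ and an irreducible generator $\Lambda$, with invariant law $\pi$, on a finite set $E$ of phases. Fix capacities $c:E\to[0,\infty)$ with $\bar c=\sum_e\pi_ec(e)>0$.

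There are $N$ queues, with lengths $Q_i(s)$ and phases $J_i(s)$. The phases evolve independently with generator $\kappa_N\Lambda$. A nonempty queue loses a customer at rate $c(J_i)$. Customers arrive at rate $N\bar c\rho_N$. Each samples $d$ queues uniformly with replacement and joins a shortest one, with ties broken uniformly. Put $m_N=\lfloor\log_dN\rfloor$. Throughout, $N\to\infty$ along a sequence with

$$\rho_N=1-1/N,\qquad \kappa_N/N\to\infty,\qquad \theta_N:=\log_dN-m_N\to\theta\in[0,1].\tag{1}$$

Define

$$P_N=\frac1N\sum_i\delta_{Q_i-m_N},\qquad \widetilde P_N=\frac1N\sum_i\delta_{(Q_i-m_N,J_i)},\qquad X_N=\frac1N\sum_iQ_i-m_N .$$

For $\omega>0$, the law on $\mathbb Z$ that gives mass $e^{-\omega d^k}$ to $[k,\infty)$ has mean

$$r(\omega)=\sum_{k\ge1}e^{-\omega d^k}-\sum_{k\le0}\bigl(1-e^{-\omega d^k}\bigr).$$

The function $r$ is smooth, with $r'<0$ and $r(d\omega)=r(\omega)-1$. It therefore has a smooth decreasing inverse $\omega(x)$ on $\mathbb R$, and $d^x\omega(x)$ is positive and $1$-periodic. Let $\Pi_x$ be the law with tails $e^{-\omega(x)d^k}$; its mean is $x$. Put

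$$g(x)=(d-1)d^\theta\omega(x),\qquad V(x)=x+\int_x^\infty g,\qquad p_\theta=e^{-V}\Big/\int_{\mathbb R} e^{-V}.$$

Since $g$ is smooth and decreasing, the equation

$$\mathrm d\xi_t=(g(\xi_t)-1)\,\mathrm dt+\sqrt2\,\mathrm d\mathcal B_t\tag{2}$$

has a pathwise unique, nonexplosive solution for every initial law. Here $\mathcal B$ is a Brownian motion independent of $\xi_0$. We write $W_1$ for the first Wasserstein distance and $d_{\rm TV}$ for total variation distance.

**Theorem 1 (stationary limit).** *Assume (1). Each system has a unique invariant law, and under these laws:*

- *(a) $X_N\Rightarrow X_\theta$, where $X_\theta$ has density $p_\theta$.*
- *(b) $\mathbb E\,d_{\rm TV}(\widetilde P_N,\Pi_{X_N}\otimes\pi)\to0$, and $\widetilde P_N\Rightarrow\Pi_{X_\theta}\otimes\pi$ in the total variation metric.*
- *(c) For each fixed $\ell$, the law of $(Q_i-m_N,J_i)_{i\le\ell}$ converges in total variation to $\int(\Pi_x\otimes\pi)^{\otimes\ell}p_\theta(x)\,\mathrm dx$.*
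- *(d) $\mathbb E\sum_k\bigl(P_N[k,\infty)-\Pi_{X_N}[k,\infty)\bigr)^2=O(1/N)$ and $\mathbb E\,W_1(P_N,\Pi_{X_N})=O(N^{-1/4})$.*

In the next theorem the initial queues and phases have an arbitrary joint law, subject to two conditions. First, $X_N(0)\Rightarrow\nu$ for some probability law $\nu$. Second, the random measures $P_N(0)$ are tight for $W_1$. Relative compactness for $W_1$ is uniform integrability, so the second condition means

$$\lim_{R\to\infty}\limsup_N\ \mathbb P\Bigl(\int_{|z|>R}|z|\,P_N(0)(\mathrm dz)>\eta\Bigr)=0\qquad\text{for all }\eta>0.\tag{3}$$

**Theorem 2 (diffusion limit).** *Assume (1), (3) and $X_N(0)\Rightarrow\nu$. Let $\xi$ solve (2) with $\xi_0\sim\nu$. Let $T<\infty$, and let $b_N\to\infty$ with $b_N=o(N)$. Write $s_t=Nt/\bar c$.*

- *(i) $\sup_{s\le b_N}|X_N(s)-X_N(0)|\to0$ and $W_1(P_N(b_N),\Pi_{X_N(0)})\to0$ in probability.*
- *(ii) Both $(X_N(s_t))_{t\le T}$ and $(X_N(b_N+s_t))_{t\le T}$ converge in law to $\xi$ in the $J_1$ topology.*
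- *(iii) $\int_0^TW_1(P_N(s_t),\Pi_{X_N(s_t)})\,\mathrm dt\to0$ in probability, and $\mathbb E\int_0^Td_{\rm TV}(\widetilde P_N(s_t),\Pi_{X_N(s_t)}\otimes\pi)\,\mathrm dt\to0$. The pair $(X_N(s_\cdot),\widetilde P_N(s_\cdot))$ converges in law to $(\xi,\Pi_\xi\otimes\pi)$ for the product of $J_1$ and the metric $\int_0^Td_{\rm TV}\,\mathrm dt$.*
- *(iv) $\sup_{b_N\le s\le s_T}W_1(P_N(s),\Pi_{X_N(s)})\to0$ in probability.*

If $c$ is constant, the statements about queues alone need no condition on $\kappa_N$. Indeed, the queue process then does not depend on $\kappa_N$, so we may take $\kappa_N=N^2$.

### 1.2 Previous work and what is new

The model with constant service goes back to Vvedenskaya, Dobrushin and Karpelevich [10] and to Mitzenmacher [9]. For $d=2$, Ying [11] approximates the stationary state by a deterministic profile when $1-\rho_N\asymp N^{-a}$ with $a<1/5$. At $1-\rho_N\asymp1/N$, Gupta and Walton [4] treat join-the-shortest-queue, and You [12] treats policies that give priority to idle servers. Shortest-of-$d$ routing is not such a policy.

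Theorem 1(a)–(c), and Theorem 2(i)–(iii) for $b_N=o(\log N)$, are the main theorems of Kalimulina [5, Theorems 2.1 and 2.2]. To my knowledge, hers is the only previous proof.

The contribution of this paper is a simpler proof. Theorem 1(d), Theorem 2(iv) and the range $b_N=o(N)$ are by-products that are not in [5]. The two proofs compare as follows.

| Ingredients in [5] | Replaced by |
|---|---|
| Entropy estimate; exponential moments of the spread; construction and relaxation of the whole-line nonlinear flow; fluid approximation on growing intervals | One energy inequality (Proposition 6) |
| Intermediate-level amplitude, matched to the idle count and to the mean; its uniform integrability; dynamic replacement of the idle count | One drift identity and a deterministic estimate (Proposition 7) |
| Stationary process limit, transferred through conditioned reference systems and a restart | One direct application of a standard diffusion approximation theorem |

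No result of [5] is used. Apart from elementary facts about Markov chains, weak convergence and (2), the only external input is a textbook theorem of Ethier and Kurtz, stated in Section 6.

### 1.3 The idea and its sources

The mean-field equation for the tails is a discrete conservation law, and the $\Pi_x$ are its standing shock profiles. The classical way to prove stability of a shock is to estimate the $L^2$ norm of the *antiderivative* of the perturbation. See Kawashima and Matsumura [6], Goodman [3] and, for discrete shocks, Liu and Xin [7]. We use this norm as a Lyapunov function for the $N$-server chain itself. Its boundary term is controlled by the balance equation for the mean, as in the drift method of Eryilmaz and Srikant [1]. This shows that the squared distance to the profile is of order $1/N$.

We then add $\frac1{(d-1)N}\sum_id^{-Q_i}$ to the mean, which removes the idle count from its drift. This correction is an untruncated version of a test function in [5, Lemma 4.3]. On the time scale $N$, the energy bound alone leaves an error of order one in the new drift. Monotonicity of the tails gains a factor $1/\log N$, and that suffices.

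We share with [5] the standard corrector for the environment, a coupling of Luczak and McDiarmid [8], and the routine final steps of Section 5. All are proved below.

## 2. Preliminaries

Rescale time so that $\bar c=1$, and drop the index $N$. We take $N$ large; in particular $\kappa\ge N$. The constants $C<\infty$ and $\gamma>0$ may change from line to line. Unless indicated, they depend only on $d,\Lambda,c$.

### The profile

Put $u(x)=e^{-\omega(x)}$. Then $u$ is increasing, $u(x-1)=u(x)^d$, and $\Pi_x[k,\infty)=u(x-k)$. Since $\Pi_x$ has mean $x$, we may define

$$\alpha(x):=\sum_{k\ge1}u(x-k)=x+\sum_{k\ge0}\bigl(1-u(x+k)\bigr).$$

Periodicity of $d^x\omega(x)$ gives $\omega\asymp d^{-x}$ and $|\omega'|+|\omega''|\le C\omega$. Hence $u-\mathbf 1_{x\ge0}$, $u'$ and $u''$ are $O(d^{-|x|})$. The two series for $\alpha$ then give $\alpha(x)\ge x^+$, $0\le\alpha'\le1$, and

$$|u(x)-\mathbf 1_{x\ge0}|+|\alpha(x)-x^+|+|\alpha'(x)-\mathbf 1_{x\ge0}|+|\alpha''(x)|\le Cd^{-|x|}.\tag{4}$$

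On $\mathbb Z$, the distance $W_1$ is the $\ell^1$ distance between tails, and $d_{\rm TV}\le W_1$. Since $u$ is monotone,

$$d_{\rm TV}(\Pi_x,\Pi_y)\le W_1(\Pi_x,\Pi_y)=|x-y|.\tag{5}$$

### The generator

A state is $(q,j)\in\mathbb N_0^N\times E^N$. For $k\in\mathbb Z$ put

$$U_k=\frac1N\#\{i:q_i\ge k\},\qquad A_k=\frac1N\sum_i(q_i-k)^+=\sum_{l>k}U_l,\qquad M=\frac1N\sum_iq_i .$$

These definitions make sense for all $q\in\mathbb Z^N$. We have $X=M-m$. Let $I=1-U_1$ be the fraction of empty queues, and let $W=W_1(P,\Pi_X)$.

Let $S(a,b)=\sum_{l=0}^{d-1}a^{d-1-l}b^l$, so that $a^d-b^d=(a-b)S(a,b)$. Queues of length at least $k$ receive arrivals at total rate $N\rho U_k^d$. By symmetry, queue $i$ receives arrivals at rate $\lambda_i=\rho S(U_{q_i},U_{q_i+1})\le d$.

Let $L$ be the generator of the chain and $L_{\rm q}$ its queue-jump part. Write $\nabla_i^\pm F(q)=F(q\pm\mathbf e_i)-F(q)$. The generator for unit service rates is

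$$L^0F=\sum_i\bigl(\lambda_i\nabla_i^+F+\mathbf 1_{q_i>0}\nabla_i^-F\bigr).$$

Counting the jumps that change $A_k$ and $M$ gives

$$L^0A_k=\rho U_k^d-U_{k+1}+I\,\mathbf 1_{k<0},\qquad L^0M=I-1/N.\tag{6}$$

### The environment

Since $\sum_e\pi_e(c(e)-1)=0$, there is $h:E\to\mathbb R$ with $\Lambda h=1-c$. For $F:\mathbb Z^N\to\mathbb R$ put

$$\widehat F(q,j)=F(q)+\frac1\kappa\sum_ih(j_i)\mathbf 1_{q_i>0}\nabla_i^-F(q).$$

**Lemma 3.** *We have $L\widehat F=L^0F+L_{\rm q}(\widehat F-F)$, and*

$$|\widehat F-F|+|L\widehat F-L^0F|\le\frac C\kappa\Bigl(\sum_i|\nabla_i^-F|+\sum_{i,l,\pm}|\nabla_l^\pm\nabla_i^-F|\Bigr).$$

*Proof.* The phase part of $L$ sends $\widehat F$ to $\sum_i(1-c(j_i))\mathbf 1_{q_i>0}\nabla_i^-F=L^0F-L_{\rm q}F$. This is the identity. Jumps of queue $l$ occur at a bounded rate. Each changes $\mathbf 1_{q_i>0}\nabla_i^-F$ by at most $|\nabla_l^\pm\nabla_i^-F|+\mathbf 1_{l=i}|\nabla_i^-F|$. This gives the bound. ∎

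Taking $F=M$ and using (6), we get

$$|\widehat M-M|\le C/N,\qquad I\le L\widehat M+C/N.\tag{7}$$

Put $\Theta=\bigl|\frac1N\sum_ic(j_i)-1\bigr|$.

**Lemma 4.** *For every initial law and every $s\ge N^{-1/2}$, we have $\mathbb E\,\Theta(s)\le CN^{-1/2}$ and*

$$\mathbb E\,d_{\rm TV}(\widetilde P(s),\Pi_{X(s)}\otimes\pi)\le\mathbb E[W(s)\wedge1]+\mathbb E\,\Pi_{X(s)}\{|z|>N^{1/4}\}+CN^{-1/4}.$$

*Proof.* For $\Gamma\subset\mathbb Z$ and $e\in E$, let

$$\Delta(\Gamma,e)=\frac1N\sum_i\mathbf 1_{Q_i(s)-m\in\Gamma}\,\bigl(\mathbf 1_{J_i(s)=e}-\pi_e\bigr).$$

Put $s_0=s-N^{-1/2}$. Each queue jumps at a bounded rate, so replacing $Q_i(s)$ by $Q_i(s_0)$ changes $\Delta$ by $O(N^{-1/2})$ in $L^1$. Given the state at time $s_0$, the $J_i(s)$ are independent, with laws within $Ce^{-\gamma\sqrt N}$ of $\pi$. The modified sum thus has conditional mean $O(N^{-1/2})$ and conditional variance at most $1/N$. Hence $\mathbb E|\Delta(\Gamma,e)|\le CN^{-1/2}$.

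Taking $\Gamma=\mathbb Z$ gives the first claim. The second follows from

$$\sum_{z,e}\bigl(\Pi_X(z)\pi_e-\widetilde P(z,e)\bigr)^+\le\Pi_X\{|z|>N^{1/4}\}+d_{\rm TV}(P,\Pi_X)+\sum_{|z|\le N^{1/4},\,e}|\Delta(\{z\},e)|.\qquad∎$$

## 3. The energy inequality

We compare a configuration with the profile that has the same mean. Put

$$u_k=u(M-k),\qquad\varepsilon_k=U_k-u_k,\qquad B_k=\sum_{l>k}\varepsilon_l=A_k-\alpha(M-k).$$

Then $W=\|\varepsilon\|_1\ge\|B\|_\infty$. Let $n=\lfloor M\rfloor$ and $y_i=1+|q_i-n|$. For $\delta\in[0,1]$, define the energy and the dissipation by

$$H_\delta=\sum_{k\in\mathbb Z}\phi_\delta(B_k),\quad\text{where }\phi_\delta(b)=\bigl((|b|-\delta)^+\bigr)^2,\qquad\text{and}\qquad D=B_n^2+\sum_{k\in\mathbb Z}\varepsilon_k^2 .$$

The main case is $H_0=\sum_kB_k^2$. Positive $\delta$ is needed only for Theorem 2(i) and (iv).

By Jensen's inequality and (4),

$$B_k\ge(M-k)^+-\alpha(M-k)\ge-Cd^{-|M-k|}.\tag{8}$$

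The first inequality is an equality when $k\le\min_iq_i$ or $k\ge\max_iq_i$. So $B_k$ decays geometrically in both directions, and $\sum_k\varepsilon_k=0$.

**Lemma 5.**

- *(a) $W\le C(D^{1/2}+D^{1/4})$ and $W\le C(\|B\|_\infty+\|B\|_\infty^{1/2})$. In particular, $(1+W)^2\le C(1+D)$ and $(1+W)^2\le C(1+H_\delta)$.*
- *(b) $\frac1N\sum_iy_i=1+\sum_k|U_k-\mathbf 1_{k\le n}|\le C(1+W)$.*
- *(c) $H_0\le C(1+\max_iq_i-\min_iq_i)^3$.*

*Proof.* (a) Since $\sum_{k>n}\varepsilon_k=B_n=-\sum_{k\le n}\varepsilon_k$,

$$W=2B_n+2\sum_{k>n}\varepsilon_k^-+2\sum_{k\le n}\varepsilon_k^+.$$

We have $\varepsilon_k^-\le u_k$ and $\varepsilon_k^+\le1-u_k$. By (4), the $k$th summand is at most

$$\min\{\|\varepsilon\|_\infty,\,Cd^{-|M-k|}\}\le C\|\varepsilon\|_\infty^{1/2}d^{-|M-k|/2}.$$

Thus $W\le2|B_n|+C\|\varepsilon\|_\infty^{1/2}$. Now use $\|\varepsilon\|_\infty\le D^{1/2}$, $\|\varepsilon\|_\infty\le2\|B\|_\infty$ and $\|B\|_\infty\le1+H_\delta^{1/2}$.

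(b) The identity follows from $|q_i-n|=\sum_k|\mathbf 1_{k\le q_i}-\mathbf 1_{k\le n}|$. The bound holds because $\sum_k|u_k-\mathbf 1_{k\le n}|\le C$ by (4).

(c) For $k$ between $\min q_i$ and $\max q_i$, both $A_k$ and $\alpha(M-k)$ lie in $[0,C+\max q_i-\min q_i]$. For all other $k$ we have $|B_k|\le Cd^{-|M-k|}$. ∎

**Proposition 6.** *For large $N$, in every state and for every $\delta\in[0,1]$:*

- *(a) $|\widehat H_\delta-H_\delta|\le C(1+H_\delta)/N$.*
- *(b) $L\widehat H_\delta\le C\bigl(I+(1+W)^2/N\bigr)$.*
- *(c) $L\widehat H_0\le-\gamma D+C(I+1/N)$.*

*Proof.* Write $\phi=\phi_\delta$. It is convex, $\phi'(0)=0$, and $\phi'$ is $2$-Lipschitz.

*Increments.* We have $N\nabla_i^+A_k=\mathbf 1_{k\le q_i}$ and $N\nabla_i^-A_k=-\mathbf 1_{k<q_i}$, while $M$ moves by $\pm1/N$. So (4) and $0\le\alpha'\le1$ give

$$\|\nabla_i^\pm B\|_\infty\le\frac1N,\qquad\|\nabla_i^\pm B\|_1\le\frac{Cy_i}N,\qquad\|\nabla_l^\pm\nabla_i^-B\|_1\le\frac C{N^2}+\frac{\mathbf 1_{l=i}}N.\tag{9}$$

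In particular $\|\nabla_i^\pm B\|_2^2\le Cy_i/N^2$. Since $\phi(b+x)\le\phi(b)+\phi'(b)x+x^2$, Lemma 5(b) gives

$$L^0H_\delta\le\sum_k\phi'(B_k)\,L^0B_k+C(1+W)/N.$$

By (6) and Taylor's formula for $\alpha$,

$$L^0B_k=\bigl(U_k^d-U_{k+1}\bigr)+I\bigl(\mathbf 1_{k<0}-\alpha'(M-k)\bigr)+\frac1N\Bigl(\alpha'(M-k)-U_k^d+O(d^{-|M-k|})\Bigr).$$

We multiply each of these three terms by $\phi'(B_k)$ and sum over $k$.

*First term.* Put $a_k=S(U_k,u_k)\in[0,d]$. Since $u_k^d=u_{k+1}$ and $\varepsilon_k=B_{k-1}-B_k$,

$$U_k^d-U_{k+1}=a_k\varepsilon_k-\varepsilon_{k+1}=a_k(B_{k-1}-B_k)+(B_{k+1}-B_k).$$

Convexity gives $\phi'(b)(b'-b)\le\phi(b')-\phi(b)$. When $\delta=0$, the two sides differ by exactly $(b'-b)^2$. Summing by parts,

$$\sum_k\phi'(B_k)(U_k^d-U_{k+1})\le-\sum_k(a_k-a_{k+1})\phi(B_k)-\mathbf 1_{\delta=0}\sum_k\varepsilon_k^2.$$

Each monomial of $S(U_k,u_k)$ is nonincreasing in $k$, so $a_k-a_{k+1}\ge u_k^{d-1}-u_{k+1}^{d-1}\ge0$. At $k=n$ this lower bound is at least $\gamma$, because $u_{n+1}=u_n^d$ and $u_n\in[u(0),u(1)]\subset(0,1)$. So the first term contributes at most $-\gamma D\,\mathbf 1_{\delta=0}$.

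*Second term.* For $k<0$ the first inequality in (8) is an equality, so $B_k\le0$ and the summand is nonpositive. For $k\ge0$ the summand is at most $2IB_k^-\le CId^{-|M-k|}$, by (8). The total is at most $CI$.

*Third term.* We have $|U_k^d-\mathbf 1_{k\le n}|\le d\,|U_k-\mathbf 1_{k\le n}|$. By (4) and Lemma 5(b), the third term has $\ell^1$ norm at most $C(1+W)/N$. Also $|\phi'(B_k)|\le2W$.

Altogether,

$$L^0H_\delta\le-\gamma D\,\mathbf 1_{\delta=0}+CI+C(1+W)^2/N.\tag{10}$$

*The corrector.* For $|b|\le W$ and $|x|,|x'|,|z|\le1$,

$$|\phi(b+x+x'+z)-\phi(b+x)-\phi(b+x')+\phi(b)|\le2|xx'|+C(1+W)|z|.$$

Apply this with $b=B_k$, $x=\nabla_i^-B_k$, $x'=\nabla_l^\pm B_k$ and $z=\nabla_l^\pm\nabla_i^-B_k$. By (9),

$$|\nabla_l^\pm\nabla_i^-H_\delta|\le\frac{Cy_i}{N^2}+C(1+W)\Bigl(\frac1{N^2}+\frac{\mathbf 1_{l=i}}N\Bigr).$$

Also $|\nabla_i^-H_\delta|\le C(1+W)y_i/N$. Lemmas 3 and 5(b), with $\kappa\ge N$, give

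$$|\widehat H_\delta-H_\delta|+|L\widehat H_\delta-L^0H_\delta|\le C(1+W)^2/N.$$

All three claims now follow from (10) and Lemma 5(a). In (c), the term $CD/N$ is absorbed by $-\gamma D$. ∎

## 4. The drift of the corrected mean

Put

$$\zeta=\frac1N\sum_id^{-q_i},\qquad Y=X+\frac\zeta{d-1},\qquad Z=\widehat Y.$$

Since $nd^{-q_i}\le(q_i+|q_i-n|)d^{-q_i}\le y_i$, Lemma 5(b) gives

$$I\le\zeta\le C(1+W)/m\qquad\text{whenever }M\ge m/2.\tag{11}$$

The increments of $Y$ are $\nabla_i^+Y=(1-d^{-q_i-1})/N$ and $\nabla_i^-Y=-(1-d^{-q_i})/N$. Hence

$$Z=Y-\frac1{N\kappa}\sum_ih(j_i)(1-d^{-q_i}),\qquad|Z-X|\le\zeta+C/N\le2,\tag{12}$$

and every jump of $Z$ is $O(1/N)$. On the time scale $N$, the drift and variance rate of $Z$ are

$$\beta=N\,LZ,\qquad v=N\sum_{\text{transitions}}(\text{rate})\times(\text{jump of }Z)^2.$$

A jump of queue $i$ changes $Z$ by $\pm N^{-1}(1+O(d^{-q_i}+1/\kappa))$. Arrivals have total rate $N-1$, and departures from queue $i$ have rate $c(j_i)+O(d^{-q_i})$. Phase jumps have total rate $O(N\kappa)$ and size $O(1/(N\kappa))$. Therefore

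$$|v-2|\le\Theta+C(\zeta+1/N).\tag{13}$$

Comparing increments shows that, on $\mathbb N_0^N$, the function $Y$ differs by a constant from $(d-1)\sum_{k\ge0}d^{-k-1}A_k$. By (6),

$$NL^0Y=N(d-1)\sum_{k\ge0}d^{-k-1}(U_k^d-U_{k+1})-(d-1)\sum_{k\ge0}d^{-k-1}U_k^d.$$

The subtracted term lies in $[1-\zeta,1]$, because $1-U_k^d\le d(1-U_k)$ and $(d-1)\sum_{k\ge0}d^{-k}(1-U_k)=\zeta$. In the first sum we shift the index: since $U_0=1$,

$$\sum_{k\ge0}d^{-k-1}(1-U_{k+1})=\sum_{k\ge0}d^{-k}(1-U_k).$$

Lemma 3 gives $\beta=NL^0Y+O(N/\kappa)$. So, in every state,

$$\beta=G-1+O(\zeta+N/\kappa),\qquad G:=N(d-1)\sum_{k\ge0}d^{-k-1}\psi(U_k),\tag{14}$$

where $\psi(a)=a^d-1+d(1-a)$. The function $\psi$ is strictly decreasing on $[0,1]$, and $\psi(1)=\psi'(1)=0$.

**Proposition 7.** *Fix $R$. Uniformly over all states with $X\ge-R$,*

$$W+|Z-X|+|\beta-(g(Z)-1)|+|v-2|\le C_R\frac{ND}m+\Theta+o(1).$$

*Proof.* Call a quantity *small* if its absolute value is at most $C_RND/m+o(1)$ on these states. Lemma 5(a) shows that $W$ is small: consider $D\le N^{-1/2}$ and $D>N^{-1/2}$ separately. By (11) and (12), $\zeta$ and $Z-X$ are small. So is $g(Z)-g(X)$, since $g$ is Lipschitz on $[-R-2,\infty)$. In view of (13), (14) and $N/\kappa\to0$, it remains to show that $G-g(X)$ is small.

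Note that $N\omega(M)=d^{\theta_N}\omega(X)\le C_R$. Hence

$$1-u_k\le d^k\omega(M)\le C_Rd^k/N.\tag{15}$$

If $U_k$ is replaced by $u_k$ in $G$, the sum telescopes, because $\psi(u_k)=d(1-u_k)-(1-u_{k+1})$. The result is

$$N(d-1)(1-u_0)=N(d-1)\bigl(1-e^{-\omega(M)}\bigr)=g(X)+o(1).$$

Since $\psi'(1)=0$, we have $|\psi(U_k)-\psi(u_k)|\le C\bigl((1-u_k)|\varepsilon_k|+\varepsilon_k^2\bigr)$. With (15), this gives

$$|G-g(X)|\le o(1)+C_RW+CN\sum_{k\ge0}d^{-k}\varepsilon_k^2.$$

Let $k_0=\lfloor m/6\rfloor$. The terms with $k\ge k_0$ contribute at most $d^{-k_0}D\le D/k_0$ to the last sum. For $k<k_0\le l<2k_0$, monotonicity of both tails and (15) give

$$|\varepsilon_k|\le\max(1-U_k,1-u_k)\le\max(1-U_l,1-u_l)\le|\varepsilon_l|+C_RN^{-2/3}.$$

Square this and average over $l$ to get $\varepsilon_k^2\le2D/k_0+C_RN^{-4/3}$. Therefore

$$N\sum_{k\ge0}d^{-k}\varepsilon_k^2\le CND/m+C_RN^{-1/3}.\qquad∎$$

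## 5. Proof of Theorem 1

**Step 1: the invariant law.** The chain is irreducible, since every $\lambda_i$ is positive and some phase has positive capacity. For fixed $N$ its jump rates are bounded. Let

$$F=\sum_{k\ge0}A_k=\frac1{2N}\sum_iq_i(q_i+1).$$

By (6), $L^0F\le\rho(1+M)-M\le1-M/N$. The function $\widehat F=F-\frac1{N\kappa}\sum_ih(j_i)q_i$ is bounded below, and the identity in Lemma 3 gives $L\widehat F\le1+C/\kappa-M/N$. By Foster's criterion there is a unique invariant law. It is exchangeable by symmetry. In this section $\mathbb E$ refers to that law.

We use two standard facts about a function $\Phi$ of the state.

1. If $\Phi$ has polynomial growth and is bounded below, and $L\Phi$ is bounded above, then $\mathbb E\,L\Phi\ge0$. To see this, apply Dynkin's formula from a fixed state, divide by time, and use the ergodic theorem and Fatou's lemma.
2. If $\Phi$ is integrable, then $\mathbb E\,L\Phi=0$, because the jump rates are bounded.

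The first fact, applied to $\widehat F$, gives $\mathbb EM<\infty$. So the second applies to every function of linear growth.

**Step 2: collapse.** By (7), $\mathbb EI\le C/N$. Proposition 6(c) and the first fact then give

$$\mathbb ED\le C/N.\tag{16}$$

With Lemma 5(a) and Jensen's inequality, this proves (d).

**Step 3: the stationary equation.** Let $f$ be smooth, with $f',f'',f'''$ bounded and $f'=0$ on a left half-line. The jumps of $Z$ are $O(1/N)$ and $v$ is bounded, so

$$0=N\,\mathbb E\,L[f(Z)]=\mathbb E\bigl[\beta f'(Z)+\tfrac12vf''(Z)\bigr]+O(1/N).$$

Since $|Z-X|\le2$, the integrand vanishes outside $\{X\ge-R\}$ for some $R$. Proposition 7, (16) and Lemma 4 give

$$\mathbb E\bigl[f''(Z)+(g(Z)-1)f'(Z)\bigr]\to0.\tag{17}$$

**Step 4: tightness.** Take $f'(x)=\chi(x/R)$ in (17), where $\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. This gives

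$$\limsup_N\mathbb P(Z\ge2R)\le C/R+g(R),$$

and the right side tends to $0$ as $R\to\infty$.

For the left tail, $\mathbb E\beta=0$ and (14) give $\mathbb EG\le C$. The term $k=n$ alone gives $G\ge\frac12d^{-X}\psi(U_n)$, and $U_n\le u(1)+W$. So there is $\gamma>0$ such that $G\ge\gamma d^{-X}$ whenever $W\le\gamma$. By Markov's inequality and (d),

$$\mathbb P(X\le-R)\le Cd^{-R}+o(1).$$

Thus $X$ and $Z$ are tight. Proposition 7 now shows that $Z-X\to0$ in probability.

**Step 5: identification.** Let $\mu$ be a subsequential limit of the law of $X$. For $\varphi\in C_c^\infty(\mathbb R)$, take $f'=e^V\varphi$ in (17). Since $V'=1-g$, we get $\int\varphi'e^V\,\mathrm d\mu=0$. Hence $e^V\mu$ is a multiple of Lebesgue measure, which proves (a).

The first claim in (b) follows from Lemma 4, (d) and tightness of $X$. The second then follows from (a) and (5).

By exchangeability, the law in (c) is that of $\ell$ pairs sampled without replacement. It is therefore within $\ell^2/N$ of $\mathbb E[\widetilde P^{\otimes\ell}]$ in total variation. By (b), each point mass of this measure converges to the corresponding point mass of the stated mixture. Scheffé's lemma gives (c). ∎

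## 6. Proof of Theorem 2

The martingale problem for (2) is well posed. We may therefore use the following special case of [2, Chapter 7, Theorem 4.1].

> **Diffusion approximation theorem.** Let $\xi^N$ be real càdlàg processes whose jumps are bounded by constants tending to $0$, with $\xi^N_0\Rightarrow\nu$. Suppose that $\mathcal M^N_t=\xi^N_t-\xi^N_0-\int_0^t\beta^N$ and $(\mathcal M^N_t)^2-\int_0^tv^N$ are martingales, for adapted processes $\beta^N$ and $v^N\ge0$. Let $\tau^N_a=\inf\{t:|\xi^N_t|\ge a\}$. Suppose that for all $a,T>0$,
> $$\int_0^{T\wedge\tau_a^N}\bigl(|\beta^N_t-(g(\xi^N_t)-1)|+|v^N_t-2|\bigr)\,\mathrm dt\to0\quad\text{in probability}.$$
> Then $\xi^N$ converges in law, in the $J_1$ topology, to the solution of (2) with initial law $\nu$.

We first prove three claims, for every $T$:

$$X(N\,\cdot)\Rightarrow\xi,\qquad\int_0^TW(Nt)\,\mathrm dt\xrightarrow{\ \mathbb P\ }0,\qquad\sup_{b_N\le s\le NT}W(s)\xrightarrow{\ \mathbb P\ }0.\tag{18}$$

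**Step 1: clipping the initial state.** Run two copies $q,q'$ with the same phases, potential service times, arrival times and sampled lists. Let each arrival join the first shortest queue in its list. By symmetry this rule gives the correct rates.

As in [8], the distance $\sum_i|q_i-q_i'|$ never increases. This is clear for services. An arrival could increase it only by joining $i$ in the first copy and $l\ne i$ in the second, with $q_i\ge q_i'$ and $q_l'\ge q_l$. Then

$$q_i\le q_l\le q_l'\le q_i'\le q_i .$$

So $i$ and $l$ are both shortest in both copies. Each would have to appear in the list before the other, which is impossible.

Let $K=\lfloor\min(m,b_N)^{1/4}\rfloor$, so that $K\to\infty$. Start the second copy from the queue lengths of the first, clipped to $[m-K,m+K]$. By (3), the initial distance divided by $N$ tends to $0$ in probability. By the coupling and (5), the differences between the two copies of $X$, and of $W$, tend to $0$ in probability uniformly in time.

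It therefore suffices to prove (18) when $|Q_i(0)-m|\le K$ for all $i$, which we assume in Steps 2–4. Then $H_0(0)\le CK^3$ by Lemma 5(c). Moreover, Dynkin's formula applies to functions of polynomial growth at bounded stopping times.

**Step 2: the energy bound.** Fix $R$ and $T$, on which constants may now depend. Let

$$\tau=NT\wedge\inf\{s:|X(s)|\ge R\}.$$

For large $N$ we have $M\ge m/2$ on $[0,\tau]$. Since $|X(\tau)-X(0)|\le2R+1$, (7) gives $\mathbb E\int_0^\tau I\,\mathrm ds\le C$. By Proposition 6(a) and (c), every stopping time $\sigma\le\tau$ satisfies

$$\mathbb EH_0(\sigma)+\mathbb E\int_0^\sigma D\,\mathrm ds\le CK^3=o\bigl(\min(m,b_N)\bigr).\tag{19}$$

Stopping when $H_0$ first reaches $m$ shows that $\sup_{s\le\tau}H_0<m$ with probability tending to one. On that event $W\le C\sqrt m$ on $[0,\tau]$, by Lemma 5(a). So (11) and (12) give

$$\sup_{s\le\tau}|Z(s)-X(s)|\to0\quad\text{in probability}.\tag{20}$$

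**Step 3: the diffusion.** Integrate Proposition 7 over $[0,\tau]$. By (19) and Lemma 4,

$$\frac1N\,\mathbb E\int_0^\tau\bigl(W+|\beta-(g(Z)-1)|+|v-2|\bigr)\,\mathrm ds\le\frac{CK^3}m+o(1)\to0.\tag{21}$$

Apply the diffusion approximation theorem to $\xi^N_t=Z(Nt)$. Its initial value converges in law to $\nu$, by (20). Since $|Z-X|\le2$, its main hypothesis follows from (21) with $R=a+2$. Thus $Z(N\,\cdot)\Rightarrow\xi$. In particular,

$$\lim_{R\to\infty}\limsup_N\mathbb P(\tau<NT)=0.\tag{22}$$

Now (20), (21) and (22) give the first two claims in (18).

**Step 4: uniform collapse.** Fix $\delta\in(0,1]$ and let $N\ge4/\delta$. Consider a state with $M\ge m/2$.

- If $W\le\delta/2$, then by (9), $H_\delta$ vanishes at every configuration within two steps. Hence $\widehat H_\delta=L\widehat H_\delta=0$.
- If $W>\delta/2$, then $(1+W)^2\le C_\delta D$ by Lemma 5(a). Proposition 6(b) and (11) give $L\widehat H_\delta\le C_\delta D/m$.

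So $L\widehat H_\delta\le C_\delta D/m$ throughout $[0,\tau]$.

Let $\sigma$ be the first time at which $W\le\delta/2$. Let $\sigma'$ be the first later time at which $H_\delta\ge\delta^2$. Before $\sigma$ we have $1\le C_\delta D$, so (19) gives $\mathbb E[\sigma\wedge\tau]=o(b_N)$.

Next apply Dynkin's formula to $\widehat H_\delta$ between $\sigma\wedge\tau$ and $\sigma'\wedge\tau$. On $\{\sigma\le\tau\}$ we have $\widehat H_\delta(\sigma)=0$, and otherwise the two times coincide. Proposition 6(a) and (19) give

$$\delta^2\,\mathbb P(\sigma'\le\tau)\le\mathbb E\bigl[H_\delta(\sigma'\wedge\tau);\,\sigma\le\tau\bigr]\le C_\delta K^3/m+C/N\to0.$$

Hence, with probability tending to one, $[b_N,\tau]\subset[\sigma,\sigma')$. On $[\sigma,\sigma')$ we have $\|B\|_\infty\le2\delta$. Lemma 5(a) then gives $W\le C\sqrt\delta$, with $C$ independent of $\delta$, $R$ and $T$. Since $\delta$ is arbitrary, (22) gives the third claim in (18).

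**Step 5: conclusion.** By Step 1, (18) holds for the original system. Its third claim is (iv).

The limit $\xi$ is continuous and $b_N/N\to0$. So the largest oscillation of $X$ over subintervals of $[0,N(T+1)]$ of length $b_N$ tends to $0$ in probability. With (18), this proves (ii) and the first part of (i). The second part of (i) follows from (iv), since by (5)

$$W_1(P(b_N),\Pi_{X(0)})\le W(b_N)+|X(b_N)-X(0)|.$$

The first part of (iii) is in (18). For the second, integrate the bound of Lemma 4 over $t\in[N^{-3/2},T]$, with $s=Nt$. The result tends to $0$ by bounded convergence, (18) and tightness of $\sup_{s\le NT}|X(s)|$. The omitted interval contributes at most $N^{-3/2}$.

Finally, $J_1$ convergence to a continuous path is uniform. By (5), the map $x(\cdot)\mapsto(x(\cdot),\Pi_{x(\cdot)}\otimes\pi)$ is therefore continuous at continuous paths, for the topologies in (iii). The continuous mapping theorem and the second part of (iii) give the joint convergence. ∎
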